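\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\proof}{\noindent{\em Proof.} }
\newcommand{\qed}{{\em Q.E.D.}\medskip}
\def\G{{\cal G}}
\def\P{{\cal P}}
\def\H{{\cal H}}
\def\B{{\cal B}}
\def\A{{\cal A}}
\def\O{{\cal O}}
\def\N{{\cal N}}
\def\F{{\cal F}}
\def\L{{\cal L}}
\def\E{{\cal E}}
\def\J{{\cal J}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\ii{\mathrm{i}}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\begin{center}
{\Large\bf Twisted Wakimoto realizations in arbitrary charts\\ and for every Heisenberg subalgebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

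\begin{abstract}
We give a closed formula for twisted Wakimoto currents that holds for any finite dimensional Lie algebra with an invariant form, any automorphism, any subalgebra stable under its semisimple part, and any equivariant formal chart on the homogeneous space. The formula of Feh\'er and Pusztai is a special case. The resulting positive energy modules do not depend on the chart. For every simple Lie algebra and every automorphism of its root system we obtain, at arbitrary level, a free field realization in which the corresponding Heisenberg subalgebra acts linearly. This extends the principally graded $\widehat{sl}_2$ modules of Hara, Jimbo, Konno, Odake and Shiraishi to all types, and identifies their modules with twisted Wakimoto modules.
\end{abstract}

\section{Introduction}

Free field realizations of affine Lie algebras at arbitrary level were found by Wakimoto \cite{Waki} for $sl_2$ and by Feigin and Frenkel \cite{FF} in general. De Boer and Feh\'er \cite{dBF} wrote the currents in closed form for every parabolic subalgebra. Szczesny \cite{Sz} reached the twisted algebras by twisting the free fields with a diagram automorphism, and Feh\'er and Pusztai \cite[Proposition 3]{FP} gave a closed formula for the twisted currents. To our knowledge theirs is still the most general explicit result. It requires a simple Lie algebra, an automorphism $\tau$ of finite order and a $\tau$-fixed grading element, and it uses exponential coordinates on the negative part of the gradation.

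There is a second family of realizations, in which a Heisenberg subalgebra of the affine algebra acts by free oscillators \cite{LW}. These subalgebras are labelled by automorphisms $w$ of the root system, and each of them gives a construction of the basic representation in the simply laced case \cite{KP,Lep}. At arbitrary level and for $w\neq1$, the only free field realization of this kind that we know of is that of $\widehat{sl}_2$ in the principal gradation, due to Hara, Jimbo, Konno, Odake and Shiraishi \cite{HJKOS} (see also \cite{HJM}, and \cite{AJM} for the critical level). They proposed an approach to $sl_n$, but remarked that for $n\geq3$ it does not seem to work in terms of free fields. Appendix B of \cite{FP} asks how their $sl_2$ modules are related to twisted Wakimoto modules.

The purpose of this paper is to remove the hypotheses of \cite{FP} and thereby to join the two families. The Lie algebra need not be reductive, the automorphism need not be of finite order or semisimple, the subalgebra need not be parabolic, and it need not have a complementary subalgebra. The formula then acquires a Wess--Zumino term and a quadratic term, both of which vanish in the setting of \cite{FP}. The freedom gained in the choice of coordinates allows us to use a maximal torus as part of the chart. This yields realizations of the second kind for all $w$, in all types and at all levels.

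Several ingredients are known. The underlying vector fields are those of Blattner's realization theorem \cite{Bl}. Abstract constructions of untwisted modules and homomorphisms for general subalgebras, including the shift of the level, come from semi-infinite induction \cite{Vor} and from chiral differential operators on groups and homogeneous spaces \cite{AG,GMS}. Chern--Simons type corrections are familiar in that theory, and changes of coordinates for untwisted $\beta\gamma$-systems are treated in \cite{dBF,MSV}. The idea of twisting the free fields is from \cite{Sz}. Non-semisimple twists were introduced in \cite{Hu,Bak}, and for a semisimple Lie algebra they can be undone by a shift of zero modes \cite{Bak,Iw}. What we add is the closed twisted formula in full generality, the independence of the modules from the chart, and the realizations attached to arbitrary $w$.

Section 2 introduces the data and proves three finite dimensional lemmas. Section 3 treats the untwisted currents. The main result is Proposition 2 in section 4, which is followed by the comparison with \cite{FP} and by the independence of the chart (Proposition 3). Section 5 constructs the realizations adapted to Heisenberg subalgebras (Proposition 4). They rest on a lemma about Borel subalgebras, proved in appendix A. Appendix B answers the question of \cite{FP} about $sl_2$, and appendix C gives a finite formula for $sl_n$ in the principal gradation.

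\section{Definitions and conventions}

\subsection{The input data}

Let $\G$ be a finite dimensional complex Lie algebra and $\kappa$ an invariant symmetric bilinear form on it. The form includes the level and may be degenerate. Let $\tau$ be any automorphism of $\G$ preserving $\kappa$. Its Jordan decomposition is $\tau=\sigma e^{2\pi\ii\N}$, where $\sigma$ is a semisimple automorphism preserving $\kappa$ and $\N$ is a nilpotent $\kappa$-skew derivation commuting with $\sigma$. If $\sigma X=e^{2\pi\ii\nu}X$, we put
\begin{equation}
J_X(z)=\sum_{n\in\nu+\Z}J_X[n]z^{-n-1},
\end{equation}
and we extend this linearly in $X$. The $\tau$-twisted current algebra is
\begin{equation}\label{Galg}
[J_X[m],J_Y[n]]=J_{[X,Y]}[m+n]+\kappa(mX+\N X,Y)\,\delta_{m,-n}.
\end{equation}
For $\tau$ of finite order $\N=0$, and this is the usual twisted algebra. In general it is the algebra of \cite[section 6]{Bak}, where the logarithmic vertex operator of $X$ is $J_{z^{-\N}X}(z)$.

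We also choose a subalgebra $\P\subset\G$ with $\sigma(\P)=\P$. It carries the invariant form
\begin{equation}\label{shift}
\kappa_\P(X,Y)=\kappa(X,Y)+\tr_{\G/\P}(\ad_X\ad_Y),
\end{equation}
and its twisted current algebra is defined by
\begin{equation}\label{Palg}
[\jmath_X[m],\jmath_Y[n]]=\jmath_{[X,Y]}[m+n]+\bigl(m\kappa_\P(X,Y)+\kappa(\N X,Y)\bigr)\delta_{m,-n}.
\end{equation}
If $\G$ is simple, then for every $\tau$ one may take $\P$ to be a Borel subalgebra \cite[Theorem 7.5]{St}.

\subsection{Charts and some power series}

Choose elements $L_\alpha\in\G$ that project to a basis of $\G/\P$ and satisfy
\begin{equation}
\sigma L_\alpha=e^{2\pi\ii\nu_\alpha}L_\alpha,\qquad 0\leq\re\nu_\alpha<1.
\end{equation}
Let $\O$ be the ring of formal power series in variables $q^\alpha$, with maximal ideal $I$, and let $\sigma$ act on it by $q^\alpha\mapsto e^{-2\pi\ii\nu_\alpha}q^\alpha$. Repeated indices are summed. All vector fields and differential forms have coefficients in $\O$.

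A {\em chart} is an element $s=e^\ell$ of the formal group $\exp(\G\otimes I)$ such that $\ell$ is $\sigma$-invariant and $\ell-q^\alpha L_\alpha\in\P\otimes I+\G\otimes I^2$. One example is $\ell=q^\alpha L_\alpha$. With
\[
F_1(x)=\frac{e^x-1}{x},\qquad F_2(x)=\frac{e^x-1-x}{x^2},
\]
we have $\Ad_s=\exp(\ad_\ell)$ and $\theta:=ds\,s^{-1}=F_1(\ad_\ell)\,d\ell$. These obey
\begin{equation}\label{MC}
d(\Ad_sX)=[\theta,\Ad_sX],\qquad d\theta(\xi,\eta)=[\theta(\xi),\theta(\eta)].
\end{equation}
Identify $\pa_\alpha=\pa/\pa q^\alpha$ with the class of $L_\alpha$. Then $\theta$ modulo $\P$ is a matrix $\Phi\in gl(\G/\P)\otimes\O$ with $\Phi(0)=1$. Hence for each $X\in\G$ there are a unique vector field $\xi_X$ and a unique $\pi_X\in\P\otimes\O$ with
\begin{equation}\label{split}
\Ad_sX=\pi_X+\theta(\xi_X).
\end{equation}
Explicitly, $\xi_X=\Phi^{-1}(\Ad_sX \bmod \P)$. For a vector field $\xi$ let $D_\xi$ be the matrix $(D_\xi)^\alpha_\beta=\pa_\beta\xi^\alpha$. We write $D_X$, $\iota_X$ and $\L_X$ for this matrix, the contraction in the first argument, and the Lie derivative associated with $\xi_X$.

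\begin{lemma}\label{L1}
One has
\begin{gather}
\xi_{[X,Y]}=[\xi_X,\xi_Y],\qquad \pi_{[X,Y]}=\xi_X\pi_Y-\xi_Y\pi_X+[\pi_X,\pi_Y],\label{cocycle}\\
-\Phi D_X\Phi^{-1}=\ad_{\pi_X}+(\xi_X\Phi)\Phi^{-1}\quad\hbox{on }\G/\P.\label{tangent}
\end{gather}
\end{lemma}

\proof Apply a vector field $\eta$ to (\ref{split}) and use (\ref{MC}). This gives
\begin{equation}\label{master}
\eta\,\pi_X+\theta([\eta,\xi_X])+\xi_X(\theta(\eta))=[\theta(\eta),\pi_X].
\end{equation}
For $\eta=\pa_\beta$, reduction modulo $\P$ gives $\Phi D_X+\xi_X\Phi=-\ad_{\pi_X}\Phi$, which is (\ref{tangent}). For $\eta=\xi_Y$, insert $\theta(\xi_Y)=\Ad_sY-\pi_Y$ and $\xi_X(\Ad_sY)=[\Ad_sX-\pi_X,\Ad_sY]$. The result is
\[
\Ad_s[X,Y]=\xi_X\pi_Y-\xi_Y\pi_X+[\pi_X,\pi_Y]+\theta([\xi_X,\xi_Y]),
\]
and (\ref{cocycle}) follows from the uniqueness in (\ref{split}). \qed

The classical term and the quantum correction of the currents can be treated together by passing to the Lie algebra $\G\oplus gl(\G/\P)$ with the invariant form $\la\ ,\ \ra=\kappa\oplus\tr$. In this algebra we define
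\begin{equation}
\Theta=(\theta,\,d\Phi\,\Phi^{-1}),\qquad \Theta_X=\Theta(\xi_X),\qquad c_X=(\pi_X,\ad_{\pi_X}).
\end{equation}
The form $\Theta$ obeys the same Maurer--Cartan equation as $\theta$. Therefore the three-form $\Xi(\xi,\eta,\zeta)=\la\Theta(\xi),[\Theta(\eta),\Theta(\zeta)]\ra$ is closed. Fix a $\sigma$-invariant two-form $B$ with $dB=-\frac12\Xi$. The standard choice is
\begin{equation}\label{radial}
B_{\alpha\beta}(q)=-\frac12\int_0^1t^2q^\gamma\,\Xi_{\gamma\alpha\beta}(tq)\,dt .
\end{equation}
Finally, we introduce the one-forms and functions
\begin{align}
\omega_X&=\la\Theta,\,c_X+\tfrac12\Theta_X\ra+\iota_XB,\label{omega}\\
\chi_X&=\kappa\bigl(\N\ell,\ F_1(\ad_\ell)X-F_2(\ad_\ell)\,\xi_X(\ell)\bigr).\label{chi}
\end{align}
Since $\ell$ and $B$ are invariant, the maps $X\mapsto\xi_X,\pi_X,\omega_X,\chi_X$ commute with $\sigma$.

For any linear map $X\mapsto\upsilon_X$ into the one-forms, put
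\[
\E\upsilon(X,Y)=\L_X\upsilon_Y-\iota_Yd\upsilon_X-\upsilon_{[X,Y]}.
\]
Cartan's formulas show that for every two-form $B'$
\begin{equation}\label{EB}
\upsilon_X=\iota_XB'\quad\Longrightarrow\quad \E\upsilon(X,Y)=dB'(\xi_X,\xi_Y,\,\cdot\,).
\end{equation}

\begin{lemma}\label{L2}
The forms (\ref{omega}) satisfy
\begin{align}
\kappa_\P(\pi_X,\pi_Y)-\tr(D_XD_Y)+\iota_X\omega_Y+\iota_Y\omega_X&=\kappa(X,Y),\label{pole2}\\
\kappa_\P(d\pi_X,\pi_Y)-\tr(dD_X\,D_Y)+\E\omega(X,Y)&=0.\label{pole1}
\end{align}
\end{lemma}

\proof Put $c'_X=(X,-D_X)$ and $A_X=c_X+\Theta_X$. By (\ref{split}) and (\ref{tangent}), $A_X=\Ad_{(s,\Phi)}c'_X$. Consequently
\begin{equation}\label{AA}
\begin{aligned}
\la A_X,A_Y\ra&=\la c'_X,c'_Y\ra=\kappa(X,Y)+\tr(D_XD_Y),\\
\la dA_X,A_Y\ra-\la\Theta,[A_X,A_Y]\ra&=\la dc'_X,c'_Y\ra=\tr(dD_X\,D_Y).
\end{aligned}
\end{equation}
Moreover $\la c_X,c_Y\ra=\kappa_\P(\pi_X,\pi_Y)$ and $\la dc_X,c_Y\ra=\kappa_\P(d\pi_X,\pi_Y)$. The definition of $\omega$ gives $\iota_X\omega_Y+\iota_Y\omega_X=\la A_X,A_Y\ra-\la c_X,c_Y\ra$, which proves (\ref{pole2}).

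For (\ref{pole1}), write $\omega=\omega^1+\omega^2+\omega^3$ with $\omega^1_X=\la\Theta,c_X\ra$, $\omega_X^2=\frac12\la\Theta,\Theta_X\ra$ and $\omega_X^3=\iota_XB$. The Maurer--Cartan equation implies, for any function $v$ with values in $\G\oplus gl(\G/\P)$,
\begin{align*}
\L_X\la\Theta,v\ra&=\la d(\Theta_X)+[\Theta_X,\Theta],v\ra+\la\Theta,\xi_Xv\ra,\\
\iota_Yd\la\Theta,v\ra&=\la[\Theta_Y,\Theta],v\ra-\la\Theta_Y,dv\ra+\la\Theta,\xi_Yv\ra .
\end{align*}
We also have
\[
c_{[X,Y]}=\xi_Xc_Y-\xi_Yc_X+[c_X,c_Y],\qquad
\Theta_{[X,Y]}=\xi_X\Theta_Y-\xi_Y\Theta_X-[\Theta_X,\Theta_Y].
\]
Substitution, together with (\ref{EB}), gives
\begin{align*}
\E\omega^1(X,Y)&=\la d(\Theta_X),c_Y\ra+\la dc_X,\Theta_Y\ra-\la\Theta,[A_X,A_Y]-[\Theta_X,\Theta_Y]\ra,\\
\E\omega^2(X,Y)&=\la d(\Theta_X),\Theta_Y\ra-\tfrac12\la\Theta,[\Theta_X,\Theta_Y]\ra,\\
\E\omega^3(X,Y)&=-\tfrac12\la\Theta,[\Theta_X,\Theta_Y]\ra.
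\end{align*}
Adding $\la dc_X,c_Y\ra$ to the sum of these three lines produces the left hand side of the second identity in (\ref{AA}). \qed

\begin{lemma}\label{L3}
If $\iota_X\upsilon_Y+\iota_Y\upsilon_X=0$ and $\E\upsilon(X,Y)=0$ for all $X,Y$, then $\upsilon_X=\iota_XB'$ for a unique two-form $B'$, and $B'$ is closed.
\end{lemma}

\proof The fields $\xi_\alpha:=\xi_{L_\alpha}$ equal $\pa_\alpha$ at $q=0$, so they form an $\O$-basis of the vector fields. We must set $B'(\xi_\alpha,\cdot)=\upsilon_{L_\alpha}$, and this is antisymmetric by the first assumption. The same assumption gives $\upsilon_X(\xi_\alpha)=-\upsilon_{L_\alpha}(\xi_X)=B'(\xi_X,\xi_\alpha)$. Closedness follows from (\ref{EB}). \qed

\section{The Wakimoto homomorphism in an arbitrary chart}

We use the $\lambda$-bracket $[a_\lambda a']=\sum_{k\geq0}\frac{\lambda^k}{k!}a_{(k)}a'$ and the translation operator $T$ of a vertex algebra \cite{Kac}. In this section juxtaposition means the $(-1)$-st product.

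Let $R\subset\O$ be a subalgebra that contains the polynomials and is closed under differentiation. Consider a vertex algebra containing elements $f$ ($f\in R$), $b_\alpha$ and $\jmath_X$ ($X\in\P$). Assume that the elements $f$ multiply as in $R$, that $Tf=(\pa_\alpha f)Tq^\alpha$, and that the only non-zero brackets among these elements are given by
\begin{equation}\label{free}
[b_\alpha{}_\lambda f]=\pa_\alpha f,\qquad [\jmath_X{}_\lambda\jmath_Y]=\jmath_{[X,Y]}+\lambda\kappa_\P(X,Y)
\end{equation}
and skew symmetry. For polynomial $R$ the universal example is a $\beta\gamma$-system tensored with the affine vertex algebra of $\P$. For $R=\O$ one uses the formal $\beta\gamma$-system of \cite{MSV}. The momenta of \cite{FP} are $p_\alpha=-b_\alpha$.

Given a vector field $\xi$, a function $a=a^kY_k$ with values in $\P$ and a one-form $\omega$, all with coefficients in $R$, define
\begin{equation}\label{triple}
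V(\xi,a,\omega)=b_\alpha\xi^\alpha+\jmath(a)+\omega_\alpha Tq^\alpha,\qquad \jmath(a)=\jmath_{Y_k}a^k.
\end{equation}

\begin{prop}\label{P1}
If the coefficients of $\xi_X,\pi_X,\omega_X$ lie in $R$, then the elements $\J_X=V(\xi_X,\pi_X,\omega_X)$ satisfy
\begin{equation}\label{JJ}
[\J_X{}_\lambda\J_Y]=\J_{[X,Y]}+\lambda\kappa(X,Y).
\end{equation}
\end{prop}

\proof Write $\hat\xi=b_\alpha\xi^\alpha$, and identify $dq^\alpha$ with $Tq^\alpha$. Wick's formula and skew symmetry give $[\hat\xi_\lambda f]=\xi f$ and $[\hat\xi_\lambda b_\beta]=-b_\alpha(\pa_\beta\xi^\alpha)$. A second application of Wick's formula gives
\[
[\hat\xi_\lambda\hat\eta]=-\bigl(b_\alpha(\pa_\beta\xi^\alpha)\bigr)\eta^\beta+b_\beta(\xi\eta^\beta)-\lambda\tr(D_\xi D_\eta).
\]
Quasi-associativity reads $(b_\alpha g)f=b_\alpha(gf)+(\pa_\alpha f)Tg$, and so
\[
[\hat\xi_\lambda\hat\eta]=\widehat{[\xi,\eta]}-\tr(dD_\xi\,D_\eta)-\lambda\tr(D_\xi D_\eta).
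\]
In the same way
\begin{gather*}
[\hat\xi_\lambda\omega]=\L_\xi\omega+\lambda\iota_\xi\omega,\qquad [\hat\xi_\lambda\jmath(a)]=\jmath(\xi a),\\
[\jmath(a)_\lambda\jmath(a')]=\jmath([a,a'])+\kappa_\P(da,a')+\lambda\kappa_\P(a,a').
\end{gather*}
For triples ${\bf x}=(\xi,a,\omega)$ and ${\bf y}=(\eta,a',\omega')$ we therefore have
\[
[V({\bf x})_\lambda V({\bf y})]=V({\bf x}\circ{\bf y})+\lambda({\bf x}|{\bf y}),
\]
where
\begin{equation}\label{ops}
\begin{aligned}
{\bf x}\circ{\bf y}&=\bigl([\xi,\eta],\ \ \xi a'-\eta a+[a,a'],\\
&\qquad\ \kappa_\P(da,a')-\tr(dD_\xi\,D_\eta)+\L_\xi\omega'-\iota_\eta d\omega\bigr),\\
({\bf x}|{\bf y})&=\kappa_\P(a,a')-\tr(D_\xi D_\eta)+\iota_\xi\omega'+\iota_\eta\omega .
\end{aligned}
\end{equation}
By Lemmas \ref{L1} and \ref{L2}, the triples ${\bf j}_X=(\xi_X,\pi_X,\omega_X)$ obey
\begin{equation}\label{jj}
{\bf j}_X\circ{\bf j}_Y={\bf j}_{[X,Y]},\qquad ({\bf j}_X|{\bf j}_Y)=\kappa(X,Y).
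\end{equation}
This is (\ref{JJ}). \qed

Within the ansatz (\ref{triple}) the data are forced. Evaluating the second relation in (\ref{jj}) at $q=0$ for $X,Y\in\P$ shows that the form on $\P$ must be (\ref{shift}). By Lemma \ref{L3}, any other choice of the one-forms that solves (\ref{jj}) comes from adding a closed form to $B$. Finally $\P=\{X\,|\,\xi_X(0)=0\}$, so the condition $\sigma(\P)=\P$ is necessary if $\sigma$ is to be induced by a linear transformation of the coordinates.

\section{Wakimoto realizations of twisted current algebras}

\subsection{Twisted fields and their power series}

We need two facts from \cite{Li} and \cite[Theorem 3.7 and section 5]{Bak}. They concern fields $A(z)=\sum_{n\in\nu+\Z}A[n]z^{-n-1}$, with $\nu\in\C$, whose modes annihilate any given vector for large $\re n$. First, a family of mutually local fields of this kind generates a vertex algebra with $T=\pa_z$. If $(z-w)^N[A(z),A'(w)]=0$, its products for $k<N$ are
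\begin{equation}\label{prod}
(A_{(k)}A')(w)=\frac{\pa_z^{N-1-k}}{(N-1-k)!}\Bigl((z-w)^NA(z)A'(w)\Bigr)\Big|_{z=w},
\end{equation}
and they vanish for $k\geq N$. Second, the products with $k\geq0$ and the commutators determine each other through
\begin{equation}\label{comm}
[A[m],A'(w)]=\sum_{k\geq0}\binom mk w^{m-k}(A_{(k)}A')(w).
\end{equation}

The twisted free fields are
\begin{equation}\label{bq}
q^\alpha(z)=\sum_{r\in\nu_\alpha+\Z}q^\alpha_rz^r,\qquad
b_\alpha(z)=\sum_{n\in\nu_\alpha+\Z}b_\alpha[n]z^{-n-1},\qquad
[b_\alpha[n],q^\beta_r]=\delta_\alpha^\beta\delta_{n,r}.
\end{equation}
Normal ordering places the modes $b_\alpha[n]$ with $\re n\geq0$ on the right, as in \cite{FP}.

Let $E$ carry commuting actions of (\ref{bq}) and (\ref{Palg}). We call $E$ {\em smooth} if each vector is annihilated by $b_\alpha[n]$, $q^\alpha_{-n}$ and $\jmath_X[n]$ for large $\re n$. On a smooth module any polynomial $f$ defines a field $f(z)=f(q(z))$. We call a smooth module {\em nilpotent} if the $q^\alpha_r$ with $\re r\leq0$ act locally nilpotently.

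On a nilpotent module, $f(z)$ is defined for every $\sigma$-eigenvector $f\in\O$. Indeed, for a given $v\in E$ there is a number $d$ such that any product of more than $d$ modes $q^\alpha_r$ with $\re r\leq0$ annihilates $v$. Let $\epsilon$ be the least positive value of $\re r$. A monomial of degree $k$ in $q(z)$, applied to $v$, then contains only powers of $z$ with real part at least $(k-d)\epsilon-\mathrm{const}$. So each coefficient of $f(z)v$ is a finite sum, and the exponents are bounded below. The relations
\begin{equation}\label{frel}
\begin{gathered}
(fg)(z)=f(z)g(z),\qquad [f(z),g(w)]=0,\\
\pa_zf(z)=(\pa_\alpha f)(z)\,\pa_zq^\alpha(z),\qquad [b_\alpha[n],f(w)]=w^n(\pa_\alpha f)(w)
\end{gathered}
\end{equation}
extend from polynomials to such series, since each matrix element depends on finitely many Taylor coefficients.

The basic nilpotent modules are $\F\otimes M$, where $M$ is a smooth module of (\ref{Palg}) and
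\begin{equation}
\F=\C\bigl[\,q^\alpha_r\ (\re r>0),\ \ b_\alpha[n]\ (\re n\leq0)\,\bigr].
\end{equation}
The remaining modes act on $\F$ by derivations.

\subsection{The twisted currents}

We can now state the main result.

\begin{prop}\label{P2}
Let $\G$ be a finite dimensional Lie algebra with invariant form $\kappa$, let $\tau$ be any automorphism of $(\G,\kappa)$, and let $\P$ be any subalgebra stable under the semisimple part of $\tau$. Choose any chart $s$ and any invariant two-form $B$ with $dB=-\frac12\Xi$. Let $E$ be a smooth module of (\ref{bq}) and (\ref{Palg}). Assume either that $E$ is nilpotent, or that the data (\ref{split}), (\ref{omega}), (\ref{chi}) are polynomial. Then the fields
\begin{equation}\label{main}
\begin{aligned}
J_X(z)={}&\no{b_\alpha(z)\,\xi^\alpha_X(z)}+\jmath(\pi_X)(z)+\omega_{X,\alpha}(z)\,\pa_zq^\alpha(z)\\
&+z^{-1}\Bigl(\chi_X-\sum_\alpha\nu_\alpha\pa_\alpha\xi_X^\alpha\Bigr)(z)
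\end{aligned}
\end{equation}
represent the $\tau$-twisted current algebra (\ref{Galg}) on $E$.
\end{prop}

\proof Suppose first that $\N=0$. Let $R$ be the span of the $\sigma$-eigenvectors of $\O$ in the nilpotent case, and the ring of polynomials in the other case. By equivariance, $R$ contains the coefficients of $\xi_X,\pi_X,\omega_X$. The fields $f(z)$, $b_\alpha(z)$, $\jmath_X(z)$ are mutually local. By (\ref{comm}), (\ref{frel}) and (\ref{Palg}), the vertex algebra that they generate satisfies the assumptions of section 3. It therefore contains fields $\J_X$ obeying (\ref{JJ}).

If $\sigma X=e^{2\pi\ii\nu}X$, then the modes of $\J_X$ are indexed by $\nu+\Z$, again by equivariance. Thus (\ref{comm}) turns (\ref{JJ}) into (\ref{Galg}).

It remains to evaluate the $(-1)$-st products in (\ref{triple}). For commuting fields they are ordinary products. For $b_\alpha$ and $f$, equation (\ref{frel}) gives
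\[
(z-w)\,b_\alpha(z)f(w)=(z-w)\no{b_\alpha(z)f(w)}+(w/z)^{\nu_\alpha}(\pa_\alpha f)(w).
\]
By (\ref{prod}), their $(-1)$-st product is $\no{b_\alpha(w)f(w)}-\nu_\alpha w^{-1}(\pa_\alpha f)(w)$. Hence $\J_X$ is the field (\ref{main}).

For general $\N$, form the central extension $\bar\G=\G\oplus\C C$ with bracket $[X,Y]+\kappa(\N X,Y)C$. Put $\bar\P=\P\oplus\C C$ and $\sigma C=C$, and let $C$ lie in the kernel of $\kappa$. Setting $\jmath_C(z)=z^{-1}$ makes $E$ a module of the $\sigma$-twisted current algebra of $\bar\P$. We apply the first part to $(\bar\G,\bar\P,\sigma)$ with the same $\ell$ and $B$.

For $k\geq1$, the element $\ad_\ell^kX$ acquires in $\bar\G$ the extra term $\kappa(\N\ell,\ad_\ell^{k-1}X)C$. So $\Ad_sX$ acquires $\kappa(\N\ell,F_1(\ad_\ell)X)C$, and $\theta$ acquires $\kappa(\N\ell,F_2(\ad_\ell)d\ell)C$. It follows that $\xi_X$ and $\omega_X$ are unchanged, while $\pi_X$ becomes $\pi_X+\chi_XC$. Also $J_C(z)=\jmath_C(z)=z^{-1}$. With this value of $J_C$, the $\sigma$-twisted current algebra of $\bar\G$ is (\ref{Galg}), and the currents are (\ref{main}). \qed

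Let us check that this contains Proposition 3 of \cite{FP}. There $\G=\G_-+\G_0+\G_+$ is simple and graded, $\P=\G_0+\G_+$, $\N=0$, and $s=e^q$ with $q=q^\alpha L_\alpha\in\G_-$. Both components of $\Theta$ strictly lower the grade. Hence $\la\Theta,\Theta_X\ra=0$ and $\Xi=0$, and we take $B=0$. All data are polynomial, and
\[
\omega_X=\kappa(\theta,\Ad_sX)+\tr_{\G/\P}\bigl(d\Phi\,\Phi^{-1}\ad_{\pi_X}\bigr).
\]
Since $d\Phi\,\Phi^{-1}=-\Phi\,d(\Phi^{-1})$, these are the terms called $K\Phi\L$ and $\Lambda$ in \cite{FP}. The ideal $\G_+\subset\P$ lies in the kernel of $\kappa_\P$, so its currents may be set to zero. On $\G_0$, the shift in (\ref{shift}) is half the difference of the Killing forms of $\G$ and $\G_0$, which is (3.10) of \cite{FP}. Thus (\ref{main}) reduces to their equation (4.23), on all the modules considered there.

\subsection{Independence of the chart}

We say that a module $M$ of (\ref{Palg}) has {\em positive energy} if it has a real gradation, bounded below, in which $\jmath_X[n]$ has degree $-\re n$. Verma modules and Fock modules are examples.

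\begin{prop}\label{P3}
If $M$ has positive energy, then the isomorphism class of the module $\F\otimes M$ of Proposition \ref{P2} does not depend on the chart $s$ or on $B$.
\end{prop}

\proof Passing to $\bar\G$, we may assume that $\N=0$. Changing the basis of $\G/\P$ amounts to a linear change of the fields, so we may also fix the $L_\alpha$. We use a homotopy argument in the manner of Moser.

Join two given charts by $\ell_t=(1-t)\ell_0+t\ell_1$. Join the two-forms by letting $B_t$ be the form (\ref{radial}) for $\ell_t$ plus a closed invariant form that depends affinely on $t$. All Taylor coefficients below are polynomial in $t$, and a dot denotes $\pa_t$.

Write $\dot ss^{-1}=a+\theta(\eta)$ as in (\ref{split}). Then $a\in\P\otimes I$, the coefficients of $\eta$ lie in $I^2$, and both are $\sigma$-invariant. Regard $t$ as an additional coordinate and use (\ref{master}) for the vector field $\pa_t-\eta$. Separating the two summands of (\ref{split}), we get
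\[
\dot\xi_X=[\eta,\xi_X],\qquad \dot\pi_X=\eta\,\pi_X-\xi_Xa+[a,\pi_X].
\]
Therefore $\pa_t{\bf j}_X-(\eta,a,0)\circ{\bf j}_X=(0,0,\upsilon_X)$ for certain one-forms $\upsilon_X$.

The operation $(\eta,a,0)\circ$ is a derivation of both operations (\ref{ops}), where it acts on functions by $\eta$. For polynomial triples this is the derivation property of the zeroth product in the universal vertex algebra of section 3, in which $V$ is injective. The general case follows by $I$-adic continuity. Hence both $\pa_t{\bf j}_X$ and $(\eta,a,0)\circ{\bf j}_X$ solve the linearization of (\ref{jj}). For their difference, the linearized equations are the assumptions of Lemma \ref{L3}.

So $\upsilon_X=\iota_XB'$, where $B'$ is closed, and $B'$ is invariant by uniqueness. The Poincar\'e homotopy gives $B'=-d\varpi$, with $\varpi$ invariant and with coefficients in $I$. By (\ref{ops}),
\[
\pa_t{\bf j}_X=(\eta,a,\varpi)\circ{\bf j}_X.
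\]
The field $V(\eta,a,\varpi)$ on $\F\otimes M$ has integral modes. Let $Z_t$ be its zero mode. Then (\ref{comm}) gives
\begin{equation}\label{Lax}
\pa_tJ_X[n]=[Z_t,J_X[n]].
\end{equation}

Extend the energy to $\F\otimes M$ by assigning degree $\re r$ to $q^\alpha_r$ and degree $-\re n$ to $b_\alpha[n]$. Define the charge of a monomial in $\F$ as the number of factors $q$ minus the number of factors $b$. At fixed energy the charge is bounded above, because each factor $q$ contributes at least $\epsilon$ to the energy and no factor $b$ contributes negatively. The operator $Z_t$ preserves the energy. It raises the charge by at least one, owing to the orders of vanishing of $\eta$, $a$ and $\varpi$.

The iterated integral series for the solution of $\dot U_t=Z_tU_t$, $U_0=1$, therefore terminates on each vector. Moreover $U_t-1$ is locally nilpotent, so $U_t$ is invertible. By (\ref{Lax}), the operator $Y_t=J_X[n]_t\,U_t-U_t\,J_X[n]_0$ obeys $\dot Y_t=Z_tY_t$ and $Y_0=0$. It is polynomial in $t$ on each vector, so it vanishes. Thus $U_1$ is the required isomorphism. \qed

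\section{Realizations adapted to a Heisenberg subalgebra}

Now let $\G$ be simple, with Cartan subalgebra $\H$, roots $\Delta$ and root vectors $E_\gamma$. Let $w$ be any automorphism of $\Delta$. A {\em lift} of $w$ is an automorphism $\tau$ of $\G$ that restricts to $w$ on $\H$. Lifts are semisimple. The modes of the currents $J_y(z)$, $y\in\H$, form the Heisenberg subalgebra of type $w$ \cite{KP,Lep}. The principal gradation corresponds to a (twisted) Coxeter element, for which the fixed subspace $\H^w$ is zero.

In the usual Wakimoto construction the Borel subalgebra contains $\H$. We need the opposite situation.

\begin{lemma}\label{L4}
Every $w\in\mathrm{Aut}(\Delta)$ has a lift $\tau$ of finite order that preserves a Borel subalgebra $\B$ with $\B\cap\H=0$. If $\H^w=0$, then every lift has this property.
\end{lemma}

The proof is in appendix A.

Let $\tau$ be a lift of $w$ and $\P$ a $\tau$-stable subalgebra with $\P\cap\H=0$. We take the $L_\alpha$ to consist of an eigenbasis $y_i$ of $\H$ and further eigenvectors $L_\mu$. We call the corresponding coordinates $\phi^i$ and $u^\mu$, and use the chart
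\begin{equation}
s=e^ue^\phi,\qquad u=u^\mu L_\mu,\quad \phi=\phi^iy_i .
\end{equation}
With $\vartheta=e^{-u}de^u$ we have $\theta=\Ad_{e^u}(\vartheta+d\phi)$. Let $B_0$ be the form (\ref{radial}) for the restriction of $\Xi$ to $\phi=0$, and put
\begin{equation}\label{BKP}
B=B_0-\tfrac12\kappa(d\phi\wedge\vartheta).
\end{equation}
For each root $\gamma$, define power series in $u$ alone by
\begin{gather*}
\Ad_{e^u}E_\gamma=\pi_\gamma+\theta(\eta^i_\gamma\pa_i+\zeta_\gamma^\mu\pa_\mu),\qquad
\omega_{\gamma,\mu}=\omega_{E_\gamma}(\pa_\mu)\big|_{\phi=0},\\
\rho_\gamma=\sum_i\nu_i\gamma(y_i)\eta^i_\gamma+\sum_\mu\nu_\mu\pa_\mu\zeta^\mu_\gamma .
\end{gather*}
For $y=y^iy_i\in\H$ put $b_y=y^ib_i$ and $\bar J_y=b_y-\frac12\kappa(y,\pa_z\phi)$.

\begin{prop}\label{P4}
At every level, the twisted currents in this chart are
\begin{align}
J_y&=b_y+\tfrac12\kappa(y,\pa_z\phi)\qquad(y\in\H),\label{Jy}\\
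J_{E_\gamma}&=\no{\bigl(\bar J_{y_i}\eta^i_\gamma+b_\mu\zeta^\mu_\gamma+\jmath(\pi_\gamma)+\omega_{\gamma,\mu}\,\pa_zu^\mu-z^{-1}\rho_\gamma\bigr)\,e^{\gamma(\phi)}}.\label{JE}
\end{align}
The fields $\bar J_y$ commute with the $J_y$ and form a Heisenberg algebra of the opposite level.

For every $w$ one may take $\P$ to be a Borel subalgebra and $M$ a Fock module of the currents of $\P/[\P,\P]$. Then (\ref{Jy}) and (\ref{JE}) realize the affine algebra by $\dim\G$ free bosonic fields, and $\F\otimes M$ is isomorphic to the twisted Wakimoto module of \cite{FP} built from $\tau$, $\P$, $\F$ and $M$.
\end{prop}

\proof The coefficients of $\theta$, $\Phi$ and $\Theta$ do not depend on $\phi$. Write $\pa_y=y^i\pa_i$. Then $\Theta(\pa_y)=(\Ad_{e^u}y,0)$. So $\Xi$ vanishes when two of its arguments are along $\phi$, while for $\xi,\eta$ along $u$
\[
\Xi(\pa_y,\xi,\eta)=\kappa(y,[\vartheta(\xi),\vartheta(\eta)]).
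\]
Since $d\vartheta(\xi,\eta)=-[\vartheta(\xi),\vartheta(\eta)]$, the invariant form (\ref{BKP}) satisfies $dB=-\frac12\Xi$.

For $y\in\H$ we have $\Ad_sy=\theta(\pa_y)$. Hence $\xi_y=\pa_y$, $\pi_y=0$ and
\[
\omega_y=\tfrac12\kappa(\vartheta+d\phi,y)-\tfrac12\kappa(y,\vartheta)=\tfrac12\kappa(y,d\phi).
\]
This gives (\ref{Jy}). The assertion about $\bar J$ follows from (\ref{bq}).

Next, $\Ad_sE_\gamma=e^{\gamma(\phi)}\Ad_{e^u}E_\gamma$. Thus $\xi_{E_\gamma}$, $\pi_{E_\gamma}$ and $\omega_{E_\gamma}$ depend on $\phi$ only through the factor $e^{\gamma(\phi)}$. Equation (\ref{pole2}) with $X=E_\gamma$ and $Y=y$ gives
\[
\omega_{E_\gamma}(\pa_y)=-\tfrac12\kappa(y,y_i)\,\eta^i_\gamma\,e^{\gamma(\phi)}.
\]
In (\ref{main}) these components combine with the terms containing $b_i$ to give the terms containing $\bar J_{y_i}$. This proves (\ref{JE}).

Lemma \ref{L4} provides the Borel subalgebra, and the number of fields is $2\dim(\G/\P)+\dim\H=\dim\G$. A $\tau$-stable Borel subalgebra contains a $\tau$-stable Cartan subalgebra \cite[Theorem 7.5]{St}, and hence a $\tau$-fixed principal grading element. This gives the chart of \cite{FP}, and the isomorphism follows from Proposition \ref{P3}. \qed

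Suppose that $\kappa\neq0$ and $\H^w=0$. Then $\phi$ has no zero modes, and $\phi=\phi'-\phi''$, where $\kappa(y,\pa_z\phi')=J_y$ and $\kappa(y,\pa_z\phi'')=\bar J_y$. Equation (\ref{JE}) factorizes as
\begin{equation}
J_{E_\gamma}(z)=\no{e^{\gamma(\phi'(z))}}\;Z_\gamma(z),
\end{equation}
where $Z_\gamma$ is obtained from (\ref{JE}) by replacing $\phi$ with $-\phi''$ in the exponential. The fields $Z_\gamma$ involve only $\bar J$, $u^\mu$, $b_\mu$ and $\jmath$, so they commute with the Heisenberg subalgebra. They are the $Z$-operators of Lepowsky and Wilson \cite{LW}. We thus obtain free field realizations of the $Z$-algebras, in particular of all the principal ones, at every non-zero level.

\section{Concluding remarks}

Proposition \ref{P2} extends the formula of \cite{FP} to arbitrary Lie algebras, automorphisms, subalgebras and charts. By Propositions \ref{P3} and \ref{P4}, the realizations adapted to the various Heisenberg subalgebras are Wakimoto modules written in other coordinates. Characters, irreducibility criteria and intertwining operators can therefore be transported between them.

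In general the coefficients in (\ref{JE}) are power series in $u$, although every mode acts on every vector by a finite sum. For $sl_n$ in the principal gradation, appendix C gives finite expressions. We do not know whether finite expressions exist for every $w$. We have also not treated the twisted primary fields and their exchange algebra, a problem raised in \cite{FP}.

\appendix

\section{Borel subalgebras transversal to a Cartan subalgebra}

We prove Lemma \ref{L4}. The lifts of $w$ form a coset of the torus $\exp(\ad_\H)$. If $\H^w=0$, they are all conjugate under this torus, so the second assertion follows from the first.

For a root $\gamma$, let $k(\gamma)$ be the length of its $w$-orbit and write $\tau^{k(\gamma)}E_\gamma=\varepsilon_\gamma E_\gamma$. Put $\Delta_\tau=\{\gamma\,|\,\varepsilon_\gamma=1\}$. This set is $w$-stable. The fixed subalgebra $\G^\tau$ is spanned by $\H^w$ and the orbit sums $\sum_{i<k(\gamma)}\tau^iE_\gamma$ with $\gamma\in\Delta_\tau$.

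\medskip\noindent
{\em Step 1: there is a lift for which $\Delta_\tau$ spans $\H^*$.} Let $\Delta_0$ be the set of roots that vanish on $\H^w$. These are the roots whose $w$-orbit sums to zero. Choose a generic real element of $\H^w$ and a base $\Pi$ for which it is dominant. This element is also dominant for $w\Pi$. Hence $w=w'w''$, where $w'$ lies in the Weyl group of $\Delta_0$ and $w''$ preserves $\Pi$ and $\Pi\cap\Delta_0$.

It follows that $w$ permutes the basis $\Pi\setminus\Delta_0$ of $\H^*/\mathrm{span}\,\Delta_0$. Let $\gamma_1,\dots,\gamma_m$ represent the orbits of this permutation. Their restrictions form a basis of $(\H^w)^*$, and their $w$-orbits span $\H^*$ together with $\Delta_0$.

Multiplying $\tau$ by $\exp(\ad_y)$ with $y\in\H^w$ multiplies $\varepsilon_\gamma$ by $e^{k(\gamma)\gamma(y)}$. So we can arrange that all the $\gamma_i$ lie in $\Delta_\tau$. Let $\A\subset\H$ be the common kernel of $\Delta_\tau$. Then $\A\cap\H^w=0$, and $\A$ centralizes $\G^\tau$. We claim that $\A=0$.

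If $w$ is in the Weyl group, then $\tau$ is inner and $\G^\tau$ contains a Cartan subalgebra of $\G$. This subalgebra is its own centralizer, so it contains $\A$. Thus $\A\subset\G^\tau\cap\H=\H^w$, and $\A=0$.

Otherwise $\G$ is simply laced, and it is enough to show that $\Delta_0\subset\Delta_\tau$. For $\gamma\in\Delta_0$ the number $\varepsilon_\gamma$ is the same for all lifts, because the orbit of $\gamma$ sums to zero. We compute it with the following lift \cite[sections 5.4 and 6.4]{FLM}. The root vectors of $\G$ can be labelled by the elements lying over roots in a central extension $\hat Q$ of the root lattice by $\{\pm1\}$, with the central element $-1$ changing the sign of a root vector. The isometry $w$ lifts to an automorphism $\hat w$ of $\hat Q$ that fixes $-1$, and $\hat w$ induces an automorphism of $\G$.

Let $x\in\hat Q$ lie over $\gamma\in\Delta_0$, and let $k=k(\gamma)$. The product $p=x\,\hat w(x)\cdots\hat w^{k-1}(x)$ lies over zero, so $p=\pm1$. Therefore
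\[
p=\hat w(p)=x^{-1}p\,\hat w^k(x)=\varepsilon_\gamma\,p,
\]
and $\varepsilon_\gamma=1$. This completes Step 1.

Such a lift has finite order. Indeed, if $m'$ is the order of $w$, then $\tau^{m'}$ is an element of the torus on which a spanning set of roots is trivial.

\medskip\noindent
{\em Step 2: this lift preserves a Borel subalgebra with $\B\cap\H=0$.} For any Borel subalgebra $\B$, the space $\B\cap\H$ lies in a Cartan subalgebra $\H'\subset\B$. If $y\in\H$ is annihilated by all roots that vanish on $\B\cap\H$, then $y$ commutes with the centralizer of $\B\cap\H$. In particular it commutes with $\H'$, so $y\in\H'\subset\B$. Thus $\B\cap\H$ is an intersection of root hyperplanes, and only finitely many subspaces of $\H$ occur in this way.

Among the $\tau$-stable Borel subalgebras, which exist by \cite[Theorem 7.5]{St}, choose $\B$ so that $\A'=\B\cap\H$ has minimal dimension. Containing a given subspace is a closed condition on a Borel subalgebra. So for small $x\in\G^\tau$ the space $(e^{\ad_x}\B)\cap\H$ is contained in $\A'$. It equals $\A'$ by minimality, since $e^{\ad_x}\B$ is $\tau$-stable. Differentiating in $x$ gives $[\A',\G^\tau]\subset\B$.

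Let $S=[\A',\G]$ be the sum of the root spaces on which $\A'$ acts non-trivially. It is $\tau$-stable. A generic $y\in\A'$ acts invertibly on $S$ and preserves $\B\cap S$. Hence $[y,S^\tau]\subset\B\cap S$ implies
\[
S^\tau\subset\B\cap S=[y,\B\cap S]\subset[\B,\B].
\]
The Killing form is non-degenerate on $S^\tau$ and vanishes on $[\B,\B]$, so $S^\tau=0$. If some $\gamma\in\Delta_\tau$ did not vanish on $\A'$, its orbit sum would be a non-zero element of $S^\tau$. So all of $\Delta_\tau$ vanishes on $\A'$, and $\A'=0$ by Step 1. \qed

\section{The case $\G=sl_2$}

Let $e,f,h$ be the standard basis and $\kappa(X,Y)=K\tr(XY)$. Let $\tau$ fix $h$ and reverse the signs of $e$ and $f$. We take $\P=\mathrm{span}\{h,f\}$ and $\jmath_f=0$. Then $\nu=\frac12$ and $\kappa_\P(h,h)=2(K+2)$. The chart $s=e^{qe}$ gives formula (B.6) of \cite{FP} with $N=2$, where $(\sigma_-,\sigma_+,\sigma_3)=(e,f,-h)$.

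Now put $y=e+f$ and use the chart $s=e^{\phi y}$. The element $X=h+f-e$ satisfies $[y,X]=2X$ and $X=(h+2f)-y$. Therefore
\[
\xi_X=-e^{2\phi}\pa_\phi,\qquad \pi_X=e^{2\phi}(h+2f),\qquad \omega_X=Ke^{2\phi}d\phi,
\]
and (\ref{main}) becomes
\begin{equation}\label{sl2}
J_y=b+K\pa_z\phi,\qquad J_X=\no{\bigl(\jmath_h+z^{-1}-b+K\pa_z\phi\bigr)e^{2\phi}}.
\end{equation}

Let $K\neq0,-2$. Set $z=\zeta^2$ and $D=\zeta\pa_\zeta$, and define three bosons by
\[
D\phi_0=2z(b+K\pa_z\phi),\qquad D\phi_1=2z\jmath_h+2,\qquad D\phi_2=-2z(b-K\pa_z\phi),
\]
with $\phi_0$ and $\phi_2$ odd in $\zeta$. The modes in $D\phi_i=\sum_n\phi_{i,n}\zeta^{-n}$ satisfy $[\phi_{i,m},\phi_{i,-m}]=4Km$, $4(K+2)m$ and $-4Km$ for $i=0$, $1$ and $2$ respectively. Since $\phi_0+\phi_2=2K\phi$, equation (\ref{sl2}) reads
\begin{equation}
zJ_y=\tfrac12D\phi_0,\qquad zJ_X=\tfrac12\no{(D\phi_1+D\phi_2)\,e^{(\phi_0+\phi_2)/K}}.
\end{equation}
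These are exactly the currents $\beta(\zeta)$ and $x(\zeta)$ of \cite[Proposition 2.1]{HJKOS}. The Fock space $\F_{j,K}$ of that paper is $\F\otimes M$, where $M$ is the Fock module with $\jmath_h[0]=j-1$.

Proposition \ref{P3} now answers the question of \cite{FP}. {\em For all $j$ and all $K\neq0,-2$, the module $\F_{j,K}$ of \cite{HJKOS} is isomorphic to the twisted Wakimoto module (B.6) of \cite{FP} on $\F\otimes M$, with $N=2$ and $\jmath_{\sigma_3}[0]=1-j$.} The underlying change of coordinate is $q=\tanh\phi$.

\section{The principal gradation of $sl_n$}

Let $\H$ be the diagonal subalgebra of $sl_n$, let $\kappa(X,Y)=K\tr(XY)$, and let $\tau E_{kl}=E_{k+1,l+1}$ with indices modulo $n$. This is a lift of a Coxeter element. With the row vector $v=(1,\dots,1)$, put
\[
\P=\{X\in sl_n\,|\,vX\in\C v\}.
\]
This is a $\tau$-stable maximal parabolic subalgebra, and $sl_n=\P\oplus\H$. So Proposition \ref{P4} applies with no coordinates $u$.

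Write $\phi=\mathrm{diag}(\phi_1,\dots,\phi_n)$ and $e_l=E_{ll}-\frac1n{\bf 1}$. For $k\neq l$ we have $E_{kl}-e_l\in\P$, which gives the decomposition of $E_{kl}$. With $\varepsilon=e^{2\pi\ii/n}$, the eigenvectors $y_i=\sum_l\varepsilon^{-il}E_{ll}$ have $\nu_i=i/n$, and $e_l=\frac1n\sum_{i=1}^{n-1}\varepsilon^{il}y_i$. Hence
\[
\rho_{kl}=\frac1{n^2}\sum_{i=1}^{n-1}i\,\bigl(\varepsilon^{i(l-k)}-1\bigr)=\frac1{n(\varepsilon^{l-k}-1)}-\frac{n-1}{2n}.
\]
The currents of $\widehat{sl}_n$ in the principal gradation, at any level $K$, are therefore
\begin{equation}
\begin{aligned}
J_y&=b_y+\tfrac K2\tr(y\,\pa_z\phi)\qquad(y\in\H),\\
J_{E_{kl}}&=\no{\bigl(b_{e_l}-\tfrac K2\pa_z\phi_l+\jmath_{E_{kl}-e_l}-\rho_{kl}\,z^{-1}\bigr)\,e^{\phi_k-\phi_l}}\qquad(k\neq l).
\end{aligned}
\end{equation}

The currents of the nilradical of $\P$ may be set to zero. What remains of $\jmath$ is a twisted $gl_{n-1}$ current algebra, whose $sl_{n-1}$ part has level $K+1$ by (\ref{shift}). Substituting the polynomial realization of \cite{FP} for this part gives finite formulas in $n^2-1$ free bosonic fields. For $K\neq0$ they yield a free field realization of the principal $Z$-algebra of $\widehat{sl}_n$ for every $n$.

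\end{document}
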